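\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\begin{document}

\title[BV bialgebra relations]{BV bialgebra relations in Floer theory from a four-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Latschev and Oancea that reduced symplectic homology is a BV unital infinitesimal bialgebra and Rabinowitz Floer homology is a BV Frobenius algebra. Their two 7-term relations and their 11-term relation are components of one symmetric form in four variables on Rabinowitz Floer homology, whose vanishing is the ordinary BV relation. No moduli spaces of four-punctured spheres with weighted outputs are needed, and the lower bound on the dimension drops from $8$ to $6$. The same computation yields the Drinfel'd double.
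\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Symplectic homology and the homology of free loop spaces carry a product, a secondary coproduct and a BV operator. Latschev and Oancea~\cite{LO} determined how the three operations interact. They introduced \emph{odd BV unital infinitesimal bialgebras} and \emph{odd BV Frobenius algebras}, compared the two notions, and constructed both in Floer theory. This paper gives shorter proofs of these results. Coefficients lie in a field $R$, and the definitions are recalled in~\S\ref{ssec:def}.

The algebraic comparison is the following.

\medskip
{\bf Theorem A} (\cite[Theorem~A]{LO}){\bf .} {\it (i) (Corollary~\ref{cor:Ai}) The axioms of an odd BV Frobenius algebra imply those of an odd BV unital infinitesimal bialgebra.

(ii) (Proposition~\ref{prop:double}) The Drinfel'd double of an odd BV unital infinitesimal bialgebra whose coproduct kills the unit is an odd BV Frobenius algebra.}

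\medskip
The main theorem is the next one. In~\cite[Theorem~B]{LO} its first part is proved for $2n\ge 8$.

\medskip
{\bf Theorem B.} {\it (i) (Theorem~\ref{thm:reduced}) Let $W$ be a strongly $R$-essential Weinstein domain of dimension $2n\ge 6$. For all continuation data $\cD$, the pair-of-pants product, the coproduct $\lambda_\cD$ and the BV operator make $\ol{S\HH}_*(W)$ an odd BV unital infinitesimal bialgebra.

(ii) (Theorem~\ref{thm:RFH}) For every Liouville domain $W$, Rabinowitz Floer homology $S\HH_*(\p W)$ is an odd BV Frobenius algebra.}

\medskip
The difficult part is~(i), which asks for a 7-term relation for the coproduct and for an 11-term relation among all three operations. In~\cite[\S\S3--4]{LO} these come from moduli spaces of spheres with one input and three weighted outputs, and with two inputs and two weighted outputs. The spaces are blown up, relations are computed in their relative homology, and Floer data are constructed on each new face.

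We deduce (i) from (ii) instead. On $B=S\HH_*(\p W)$, pair the defect in the usual 7-term relation with a fourth element. For even elements the result is, up to sign,
\begin{equation}\label{eq:T}
\begin{aligned}
T(w,x,y,z)={}&\la\Delta(wx),yz\ra+\la\Delta(wy),xz\ra+\la\Delta(wz),xy\ra\\
&-\la\Delta w,xyz\ra-\la\Delta x,wyz\ra-\la\Delta y,wxz\ra-\la\Delta z,wxy\ra .
\end{aligned}
\end{equation}
This form is symmetric, and it vanishes because $B$ is a BV algebra. Now $B$ splits as $A\oplus C$, where $A=\ol{S\HH}_*(W)$ and $C$ is a copy of its dual. The equation $T=0$ splits accordingly:
\begin{center}
\begin{tabular}{c|l}
arguments & meaning of $T=0$\\ \hline
$A,A,A,C$ & 7-term relation for the product\\
$A,A,C,C$ & 11-term relation\\
$A,C,C,C$ & 7-term relation for the coproduct
\end{tabular}
\end{center}
We establish this table in~\S\ref{sec:algebra}. In~\S\ref{sec:RFH} we prove Theorem~B(ii), and in~\S\ref{sec:reduced} we deduce Theorem~B(i). The same argument identifies $B$ with the double of $A$, BV operator included, when $H^{n-1}(W)=0$ (Corollary~\ref{cor:conj}); this was conjectured in~\cite[\S6.1]{LO}. Odd spheres are treated in~\S\ref{sec:spheres}. Appendix~\ref{app:double} proves Theorem~A(ii) by reading the table backwards.

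Besides standard Floer theory, including the usual construction of a BV algebra from spheres with one output, we quote two results. They are the Frobenius algebra structure on $B$ (Theorem~\ref{thm:CHO}) and the splitting of $B$ (Theorem~\ref{thm:split}). Neither involves the BV operator, and both come from papers on which~\cite{LO} also builds. We do not assume coassociativity of $\lambda_\cD$ or the unital infinitesimal relation~\cite[Theorem~6.4]{CO-reduced}, since our computation gives them too.

\medskip
{\bf Relation to other work.} Describing a bialgebra by two complementary subalgebras of an algebra with an invariant pairing is the method of Manin triples~\cite{Drinfeld}. Its associative version is due to Zhelyabin, Aguiar and Bai~\cite{Zhelyabin,Aguiar,Bai}; for its role in algebraic string topology see~\cite{RW,NRW}. Cieliebak and Oancea showed that the unital infinitesimal relation follows from associativity of $B$~\cite[\S7]{CO-reduced}, and our argument is the BV analogue of theirs. In the opposite direction, Latschev and Oancea met the 9-term specialization of their relation as one component of the 7-term relation on the double~\cite[Appendix~B]{LO}. They assume there that the coproduct kills the unit. We avoid this assumption by not requiring $C$ to be isotropic.

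The closest recent work is that of Cieliebak, Oancea and Shelukhin~\cite[\S2]{COS}. For cotangent bundles they show that Poincar\'e duality respects $\Delta$, that $\Delta$ vanishes at action level zero, and hence that $A$ and $C$ are BV subalgebras. In that case this amounts to the first and third rows of the table. Our Lemma~\ref{lem:level} and its use in~\S\ref{sec:reduced} are their argument, applied to general domains. Our proof of Theorem~B(ii) is a symmetric form of the one in~\cite[\S5]{LO}, which was already short. What we add is Proposition~\ref{prop:dict}, and with it a proof of the 11-term relation that needs no moduli space of its own.

\section{BV bialgebras and the four-point form}\label{sec:algebra}

\subsection{Definitions}\label{ssec:def}

Vector spaces are graded and the Koszul sign rule is in force. We write $1$ for an identity map, $\tau$ for the twist of two tensor factors and $\sigma$ for the cyclic permutation of three.

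\begin{definition}
A \emph{BV algebra} $(A,\mu,\eta,\Delta)$ is a commutative associative algebra, with product $\mu$ of degree $0$ and unit $\eta$, together with an operator $\Delta$ of degree $1$ such that $\Delta^2=0$ and
\[
S:=\Delta\mu(\mu\otimes1)-\big[\mu(\Delta\mu\otimes1)-\mu(\mu\otimes1)(\Delta\otimes1\otimes1)\big](1+\sigma+\sigma^2)
\]
vanishes.
\end{definition}

Let $\lambda:A\to A\otimes A$ have odd degree. For $P\in\{1,\Delta\}$ put
\begin{align*}
\Gamma_P={}&(1\otimes\mu)(1\otimes P\otimes1)(\lambda\otimes1)+(\mu\otimes1)(1\otimes P\otimes1)(1\otimes\lambda)\\
&-(\mu\otimes\mu)(1\otimes1\otimes P\otimes1)(1\otimes\lambda\eta\otimes1).
\end{align*}
With $\Delta_2=\Delta\otimes1+1\otimes\Delta$, put also
\begin{align*}
S'&=(\lambda\otimes1)\lambda\Delta+(1+\sigma+\sigma^2)\big[(\Delta\otimes1\otimes1)(\lambda\otimes1)\lambda+(\lambda\Delta\otimes1)\lambda\big],\\
M&=\lambda\Delta\mu-\lambda\mu\Delta_2+\Delta_2\lambda\mu-\Gamma_\Delta(1+\tau).
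\end{align*}
We call $\lambda$ \emph{cocommutative} if $\tau\lambda=-\lambda$, and \emph{coassociative} if $(\lambda\otimes1)\lambda=-(1\otimes\lambda)\lambda$.

\begin{definition}[\cite{LO}]\label{def:BVui}
An \emph{odd BV unital infinitesimal bialgebra} is a BV algebra with an odd, cocommutative and coassociative coproduct $\lambda$ satisfying
\begin{itemize}
\item the unital infinitesimal relation $\lambda\mu=\Gamma_1$,
\item the 7-term relation $S'=0$,
\item the 11-term relation $M=0$.
\end{itemize}
\end{definition}

All these conditions are unchanged when $\lambda$ is replaced by $-\lambda$.

\begin{definition}[\cite{LO}]
An \emph{odd Frobenius algebra} is a commutative associative unital algebra $B$ with an odd coassociative coproduct $\blambda$ and a counit $\eps$ such that
\[
(\eps\otimes1)\blambda=1=-(1\otimes\eps)\blambda,\qquad
\blambda\mu=(\mu\otimes1)(1\otimes\blambda)=(1\otimes\mu)(\blambda\otimes1).
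\]
Its \emph{pairing} is $\la x,y\ra=\eps(xy)$ and its \emph{copairing} is $\bc=\blambda\eta$. It is an \emph{odd BV Frobenius algebra} if it is also a BV algebra and $(\Delta\otimes1)\bc=(1\otimes\Delta)\bc$.
\end{definition}

In infinite dimensions these notions are understood in graded Tate vector spaces~\cite{CO-algebra}: maps and duals are continuous, products are defined on the completed tensor product $\otimes^*$, and coproducts take values in $\otimes^!$. There one has $V^{\vee\vee}=V$ and $(V\otimes^*V')^\vee=V^\vee\otimes^!V'^\vee$, and the pairing of a Frobenius algebra identifies $B$ with $B^\vee$. In particular, as for ordinary vector spaces, an identity between operations can be tested on decomposable tensors and against decomposable covectors.

\subsection{The four-point form}

To dispose of signs we use the even rules principle~\cite{DM}. Extend scalars from $R$ to an exterior algebra on sufficiently many odd generators, and multiply each odd argument of a multilinear identity by a generator of its own. This shows that it suffices to check the identity on even arguments. \emph{In the computations below, all elements named by a letter are even unless stated otherwise.}

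\begin{definition}
A \emph{paired algebra} is a commutative unital algebra $B$, not assumed associative, with a graded symmetric bilinear form of odd degree and an operator $\Delta$ of degree $1$ such that, for even elements,
\[
\la xy,z\ra=\la x,yz\ra,\qquad \la\Delta x,y\ra=\la x,\Delta y\ra .
\]
We refer to these two conditions as \emph{invariance} and \emph{self-adjointness}.
\end{definition}

\begin{lemma}\label{lem:T}
In an associative paired algebra, the form $T$ of~\eqref{eq:T} is symmetric in its four arguments, and $\la S(x\otimes y\otimes z),w\ra=-T(w,x,y,z)$.
\end{lemma}

\begin{proof}
Symmetry follows from $\la\Delta x,y\ra=\la\Delta y,x\ra$. For the formula, pair
\[
S(x\otimes y\otimes z)=\Delta(xyz)-\sum_{\mathrm{cyc}}\Delta(xy)z+\sum_{\mathrm{cyc}}(\Delta x)yz
\]
with $w$ and use invariance and self-adjointness.
\end{proof}

\subsection{From algebras to bialgebras}

\begin{definition}
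A \emph{triple} $(B,A,C)$ \emph{with coproduct} $\lambda$ consists of a paired algebra $B$, graded subspaces $A\ni\eta$ and $C$, each closed under the product and under $\Delta$, and an odd map $\lambda:A\to A\otimes A$, subject to three conditions.
\begin{itemize}
\item[(T1)] The map $f\mapsto\hat f:=\la f,\cdot\,\ra|_A$ is a bijection $C\to A^\vee$.
\item[(T2)] $B=(A\cap A^\perp)+C$.
\item[(T3)] $(\hat f\otimes\hat g)\lambda=(-1)^{|g|}\wh{fg}$ for homogeneous $f,g\in C$ of any parity.
\end{itemize}
\end{definition}

Condition (T3) says that the odd map $f\mapsto\hat f$ carries the product of $C$ to $\lambda^\vee$. Its sign is the Koszul sign, so it persists after extension of scalars. The two cases we need are $B=A\oplus C$ with $A^\perp=A$, and $B=A=C$.

\begin{proposition}\label{prop:dict}
Let $(B,A,C)$ be a triple with coproduct $\lambda$, and let $a,b\in A$ and $f,g,h\in C$.

(a) The coproduct is cocommutative, and for $P\in\{1,\Delta\}$
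\begin{equation}\label{eq:Gamma}
(\hat f\otimes\hat g)\,\Gamma_P(a\otimes b)=(-1)^{|P|}\la fa,P(gb)\ra .
\end{equation}

(b) If $B$ is associative, then $\lambda$ is coassociative, $\lambda\mu=\Gamma_1$, and
\begin{align}
(\hat f\otimes\hat g)\,M(a\otimes b)&=T(a,b,f,g),\label{eq:M}\\
(\hat f\otimes\hat g\otimes\hat h)\,S'(a)&=T(a,f,g,h).\label{eq:S'}
\end{align}
\end{proposition}

\begin{proof}
The covectors $\hat f,\hat g,\hat h$ are odd. Writing $F=\hat f\otimes\hat g\otimes\hat h$, we get from (T3) alone
\begin{equation}\label{eq:coass}
(\hat f\otimes\hat g)\tau\lambda=-\wh{gf},\qquad
F(\lambda\otimes1)\lambda=-\wh{(fg)h},\qquad
F(1\otimes\lambda)\lambda=\wh{f(gh)}.
\end{equation}
By (T1) this gives cocommutativity, and coassociativity when $B$ is associative. Self-adjointness reads $\hat fP=\wh{Pf}$, so (T3) also gives
\begin{equation}\label{eq:move}
\begin{aligned}
(\hat f\otimes\hat g)(P\otimes1)\lambda&=(-1)^{|P|}\wh{(Pf)g},\\
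(\hat f\otimes\hat g)(1\otimes P)\lambda&=(-1)^{|P|}\wh{f(Pg)}.
\end{aligned}
\end{equation}

(a) By (T2) there are $x,y\in C$ such that $fa-x$ and $gb-y$ lie in $A\cap A^\perp$. Then $\hat f(a\,\cdot\,)=\hat x$ and $\hat g(\,\cdot\,b)=\hat y$ on $A$. The left side of~\eqref{eq:Gamma} is therefore
\[
(\hat f\otimes\hat y)(1\otimes P)\lambda a+(\hat x\otimes\hat g)(P\otimes1)\lambda b-(\hat x\otimes\hat y)(1\otimes P)\lambda\eta .
\]
By~\eqref{eq:move}, invariance and self-adjointness, this is $(-1)^{|P|}$ times
\[
\la fa,Py\ra+\la x,P(gb)\ra-\la x,Py\ra=\la fa,P(gb)\ra-\la fa-x,P(gb-y)\ra .
\]
The last term pairs an element of $A^\perp$ with an element of $A$, so it vanishes.

(b) We have $(\hat f\otimes\hat g)\lambda(ab)=\la fg,ab\ra=\la fa,gb\ra$, so~\eqref{eq:Gamma} with $P=1$ gives $\lambda\mu=\Gamma_1$. By (T3), \eqref{eq:move} and~\eqref{eq:Gamma} with $P=\Delta$, the left side of~\eqref{eq:M} is
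\begin{align*}
&\la fg,\Delta(ab)\ra-\la fg,(\Delta a)b+a\Delta b\ra-\la(\Delta f)g+f\Delta g,ab\ra\\
&\qquad+\la fa,\Delta(gb)\ra+\la fb,\Delta(ga)\ra ,
\end{align*}
which is $T(a,b,f,g)$. Finally,
\begin{align*}
F(\Delta\otimes1\otimes1)(\lambda\otimes1)\lambda&=(\wh{\Delta f}\otimes\hat g\otimes\hat h)(\lambda\otimes1)\lambda=-\wh{(\Delta f)gh},\\
F(\lambda\Delta\otimes1)\lambda&=-(\wh{fg}\otimes\hat h)(\Delta\otimes1)\lambda=\wh{\Delta(fg)h}.
\end{align*}
Composing $F$ with $\sigma$ permutes $f,g,h$ cyclically, without a sign. So the left side of~\eqref{eq:S'} is
\[
-\la fgh,\Delta a\ra+\sum_{\mathrm{cyc}}\big(\la\Delta(fg),ha\ra-\la\Delta f,gha\ra\big)=T(a,f,g,h).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:triple}
Let $(B,A,C)$ be a triple with coproduct $\lambda$ or $-\lambda$. If $B$ is a BV algebra, then $(A,\mu,\eta,\lambda,\Delta)$ is an odd BV unital infinitesimal bialgebra.
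\end{corollary}

\begin{proof}
The subspace $A$ is a BV subalgebra. Lemma~\ref{lem:T} gives $T=0$, so the other axioms follow from Proposition~\ref{prop:dict} and (T1).
\end{proof}

\begin{lemma}\label{lem:adjoint}
An operator $\Delta$ of degree $1$ on an odd Frobenius algebra is self-adjoint if and only if $(\Delta\otimes1)\bc=(1\otimes\Delta)\bc$.
\end{lemma}

\begin{proof}
Write $\hat f=\la f,\cdot\,\ra$. Applying the counit to the Frobenius relation gives
\begin{equation}\label{eq:frob}
(\hat f\otimes1)\blambda(a)=fa=-(1\otimes\hat f)\blambda(a).
\end{equation}
Taking $a=\eta$, we find
\begin{align*}
(\hat f\otimes\hat g)(\Delta\otimes1)\bc&=-\hat f\Delta(1\otimes\hat g)\bc=\la f,\Delta g\ra,\\
(\hat f\otimes\hat g)(1\otimes\Delta)\bc&=\hat g\Delta(\hat f\otimes1)\bc=\la\Delta f,g\ra.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:Ai}
An odd BV Frobenius algebra $B$ satisfies Definition~\ref{def:BVui}.
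\end{corollary}

\begin{proof}
By Lemma~\ref{lem:adjoint} and~\eqref{eq:frob}, $(B,B,B)$ is a triple with coproduct $-\blambda$.
\end{proof}

\section{The BV Frobenius structure on Rabinowitz Floer homology}\label{sec:RFH}

Let $W$ be a Liouville domain of dimension $2n$, and let $r$ be the radial coordinate on its completion, with $\p W=\{r=1\}$. We follow the conventions of~\cite{CO,CHO-PD}. In particular, the Floer differential and the continuation maps of increasing homotopies do not raise the action.

Let $H_{u,v}$ be equal to $v(r-1)$ for $r\ge1$, to $u(r-1)$ for $\frac12\le r\le1$, and to $-u/2$ on the rest of $W$. As usual, slopes and ends of action windows are generic, corners are smoothed, and a small perturbation is understood when Floer complexes are formed. Then
\[
SH_*^{(p,q)}(\p W)=\varinjlim_{v\to\infty}FH_*^{(p,q)}(H_{-v,v}),
\]
and degree shifted Rabinowitz Floer homology is
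\[
B=S\HH_*(\p W)=\varinjlim_{q\to\infty}\ \varprojlim_{p\to-\infty}SH_{*+n}^{(p,q)}(\p W).
\]
For small $\delta>0$, the windows $(-\infty,-\delta)$, $(-\infty,\delta)$ and $(-\delta,\delta)$ give an exact sequence
\begin{equation}\label{eq:taut}
S\HH_*^{<0}(\p W)\longrightarrow S\HH_*^{\le0}(\p W)\longrightarrow S\HH_*^{=0}(\p W).
\end{equation}
We denote by $B^{<0}\subset B^{\le0}$ the images in $B$ of its first two terms. Continuation from $H_{0,v}$ to $H_{-v,v}$ defines the canonical map $\iota:S\HH_*(W)\to B$.

\subsection{The BV operator}\label{ssec:BV}

The standard construction of the BV algebra $S\HH_*(W)$~\cite[Chapter~10]{Abouzaid} applies to $B$, as noted in~\cite{LO,COS}. One only has to keep track of the action, as follows.

Consider a sphere with $k$ inputs, one output and an asymptotic marker at each puncture. Choose a closed $1$-form $\beta$ equal to $w_i\,dt$ at the $i$-th input, with $w_i>0$, and to $(\sum w_i)\,dt$ at the output. For $H=H_{-v,v}$, Floer's equation with Hamiltonian term $X_H\otimes\beta$ associates to each chain of such spheres a map
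\[
FC_*(w_1H)\otimes\dots\otimes FC_*(w_kH)\to FC_*\big((\textstyle\sum w_i)H\big).
\]
Homologous cycles give homotopic maps, gluing corresponds to composition, and the maps commute with continuation up to homotopy. Since $d\beta=0$, the action of the output is at most the sum of the actions of the inputs, up to an arbitrarily small error due to the perturbations. So all these statements hold with inputs in the window $(p,q)$ and output in the window $(p+(k-1)q,kq)$, and they pass to the limits that define $B$.

Thus the homology of the framed little discs operad acts on $B$, which means that $B$ is a BV algebra~\cite{Getzler}. The product is the unital pair-of-pants product of~\cite[\S10]{CO}. The operator $\Delta$ comes from the circle of cylinders along which one marker makes a full turn. It acts on every action window and commutes with truncation and continuation maps, in particular with~$\iota$.

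\begin{lemma}[{compare~\cite[Proposition~2.6]{COS}}]\label{lem:level}
We have $\Delta(B^{\le0})\subset B^{<0}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:taut} it suffices to show that $\Delta$ vanishes on $S\HH^{=0}_*(\p W)$. Take $0<\delta\ll v\ll1$. Increasing $v$ creates no orbits with action in $[-\delta,\delta]$, so this group is computed in the window $(-\delta,\delta)$ by a $C^2$-small, time-independent Morse perturbation of $H_{-v,v}$. For such a Hamiltonian there is a regular time-independent almost complex structure~\cite[Theorem~7.3]{SZ}. With these data, Floer's equation does not depend on the position of the markers. The spaces counted by $\Delta$ are then products of $S^1$ with regular spaces of Floer cylinders of index $-1$, and are empty.
\end{proof}

\subsection{The copairing}

Put $H=H_{-v,v}$ and $L=H_{-v,-v}$, so that $-H\le\pm L\le H$. Here is the first result that we quote.

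\begin{theorem}[{Cieliebak--Hingston--Oancea~\cite[Theorem~1.2 and \S5.6]{CHO-PD}}]\label{thm:CHO}
With the pair-of-pants product, $B$ is an odd Frobenius algebra whose coproduct has degree $1-2n$. In the window $(-q,q)$ and for $v\gg q$, its copairing $\bc$ is the secondary continuation map from $-H$ to $H$, viewed as an element of $FH_*^{(-q,q)}(H)^{\otimes2}$. This map counts rigid solutions for a path of increasing homotopies from $-H$ to $H$, parametrized by $[-1,1]$, which is broken at $\pm L$ over $\pm1$.
\end{theorem}

\begin{theorem}\label{thm:RFH}
$B=S\HH_*(\p W)$ is an odd BV Frobenius algebra.
\end{theorem}

\begin{proof}
It remains to prove $(\Delta\otimes1)\bc=(1\otimes\Delta)\bc$, and it suffices to do so in each window $(-q,q)$, with $v\gg q$. Regard the input for $-H$ as an output for $H$. Then $\bc$ counts spheres with two outputs. Before perturbation we take the homotopies to be time-independent, that is, invariant under the rotations of the sphere that fix both punctures.

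By gluing, $(\Delta\otimes1)\bc$ and $(1\otimes\Delta)\bc$ count rigid solutions over $S^1\times[-1,1]$. Over $\theta\in S^1$, the marker at the first, respectively the second, output is turned by~$\theta$. A rotation of the sphere turns the tangent planes at its two fixed points by opposite angles, each measured in the complex orientation. So the rotation by $-\theta$ at the first puncture carries the first family of marked spheres to the second. It fixes the parameters and preserves the unperturbed Hamiltonians.

After this identification, the two problems differ only in their small perturbations and almost complex structures. Interpolate between these choices. There are no solutions over $\pm1$ during the interpolation. Indeed, the action is monotone along a broken solution, up to a small error, so its intermediate orbit would have action in $(-q-1,q+1)$. But every orbit of $\pm L$ has action of absolute value at least $v/2$, up to the error of smoothing. Hence the interpolation gives a chain whose boundary is the difference of the two counts.
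\end{proof}

\section{The BV bialgebra structure on reduced symplectic homology}\label{sec:reduced}

We recall the setting of~\cite{CO-reduced}. \emph{Reduced symplectic homology} $\ol{SH}_*(W)$ is the cokernel of the continuation map $SH^{-*}(W)\to SH_*(W)$, and we put
\[
A=\ol{S\HH}_*(W)=\ol{SH}_{*+n}(W).
\]
A Weinstein domain $W$ is \emph{$R$-essential} if it has a defining Morse function $K$ with no critical points of index $>n$ and exactly $\dim H_n(W;R)$ of index $n$. Consider the Hamiltonians $G$ for symplectic homology that restrict to such a function on $W$, with their continuation maps $c_G:FC_*(-G)\to FC_*(G)$. The domain is \emph{strongly $R$-essential} if, in addition, the canonical map $\ol{SH}_*(W)\to\varinjlim_G H_*(\operatorname{coker}c_G)$ is an isomorphism.

In this case, and for $2n\ge6$, continuation data $\cD$ from $-K$ to $K$ determine a coproduct $\lambda_\cD:A\to A\otimes A$ of degree $1-2n$. It counts pairs of pants in a family over an interval, at whose ends a cylinder with data $\cD$ breaks off at the first, respectively the second, output. We use $\lambda_\cD$ only through the second quoted result, which we state in our notation.

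\begin{theorem}[Cieliebak--Oancea]\label{thm:split}
Let $W$ be a strongly $R$-essential Weinstein domain of dimension $2n\ge6$.

(a) There is an exact sequence
\[
0\longrightarrow A\stackrel{\iota}{\longrightarrow}B\stackrel{\pi}{\longrightarrow}A^\vee\longrightarrow0,
\]
in which $\iota$ is a unital algebra map and $\pi(x)=\pm\la x,\iota(\cdot)\ra$.

(b) For every $\cD$ the sequence has a splitting $B=\iota(A)\oplus C$ such that $C$ is closed under the product,
\[
\pi\mu=\pm\lambda_\cD^\vee(\pi\otimes\pi)\ \text{ on }C\otimes C,\qquad\text{and}\qquad B^{<0}\subset C\subset B^{\le0}.
\]
The two signs are overall signs fixed by conventions.
\end{theorem}

Part~(a) is the exact sequence of the pair $(W,\p W)$ together with its compatibility with products and with Poincar\'e duality~\cite[\S9 and Theorem~10.2]{CO}; Poincar\'e duality is given by the pairing~\cite{CHO-PD}. Part~(b) is the splitting theorem~\cite[Proposition~7.6 and Corollary~7.7]{CO-reduced}. The two inclusions can be read off from its construction. There $B$ is computed by the cones of the maps $c_G$~\cite{CO-cones}, and $C$ by the subcomplexes $\ker c_G\subset FC_*(-G)$. These contain all generators of action $<-\delta$ and none of action $>\delta$.

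\begin{theorem}\label{thm:reduced}
Let $W$ be a strongly $R$-essential Weinstein domain of dimension $2n\ge6$. The BV operator of $S\HH_*(W)$ descends to $A=\ol{S\HH}_*(W)$, and $(A,\mu,\eta,\lambda_\cD,\Delta)$ is an odd BV unital infinitesimal bialgebra for every $\cD$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:RFH} and Lemma~\ref{lem:adjoint}, $B$ is a BV algebra and a paired algebra. The map $\iota:S\HH_*(W)\to B$ commutes with $\Delta$, and $A$ is identified with its image. So $\Delta$ descends to $A$, and $A$ is a unital BV subalgebra of $B$. The subalgebra $C$ is also stable under $\Delta$, because Lemma~\ref{lem:level} gives
\[
\Delta C\subset\Delta B^{\le0}\subset B^{<0}\subset C .
\]
The restriction $\pi|_C$ is bijective, which is (T1). We have $A^\perp=\ker\pi=A$ and $B=A\oplus C$, which gives (T2). The formula for $\pi\mu$ is (T3) for $\pm\lambda_\cD$. Thus $(B,A,C)$ is a triple, and Corollary~\ref{cor:triple} applies.
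\end{proof}

This completes the proof of Theorem~B. The hypothesis of the next statement holds when $H^{n-1}(W)=0$~\cite{CO-reduced}.

\begin{corollary}\label{cor:conj}
If moreover $\lambda_\cD\eta=0$, then the odd BV Frobenius algebra $S\HH_*(\p W)$ is the double of $\ol{S\HH}_*(W)$, up to the convention for the overall sign of the pairing.
\end{corollary}

\begin{proof}
For $f,g\in C$ we have $\la f,g\ra=\la fg,\eta\ra=\pm(\hat f\otimes\hat g)\lambda_\cD\eta=0$. So $A$ and $C$ are both isotropic, and the uniqueness statement in Proposition~\ref{prop:double} applies.
\end{proof}

\begin{remark}
Theorems~C and~D of~\cite{LO}, on loop homology and string homology, are deduced there from Theorem~B through the Viterbo isomorphism and the Gysin sequence. We leave those deductions as they are.
\end{remark}

\section{Example: loop homology of odd spheres}\label{sec:spheres}

Let $n\ge3$ be odd and let $B=\Lambda[\xi]\otimes R[U,U^{-1}]$, with $|\xi|=-n$ and $|U|=n-1$. Let $\Delta=\p_\xi\p_U$, and let $\la x,y\ra$ be the coefficient of $\xi U^{-1}$ in $xy$. Then $B$ is a BV algebra, and $\Delta$ is self-adjoint by integration by parts.

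Let $A$ and $C$ be spanned by the monomials with nonnegative, respectively negative, powers of $U$. Both are closed under the product and under $\Delta$, and $A^\perp=A$. Evaluating (T3) on monomials shows that $(B,A,C)$ is a triple with coproduct $-\lambda$, where
\[
\lambda(\xi U^k)=\sum_{i+j=k-1}\xi U^i\otimes\xi U^j,\qquad
\lambda(U^k)=\sum_{i+j=k-1}\big(\xi U^i\otimes U^j-U^i\otimes\xi U^j\big)
\]
and $i,j\ge0$. These are the operations on the loop homology of $S^n$ listed in~\cite[\S7]{LO}. Corollary~\ref{cor:triple} therefore accounts for the cancellations checked there term by term.

\appendix

\section{The Drinfel'd double}\label{app:double}

Let $A$ be an odd BV unital infinitesimal bialgebra. Put $C=A^\vee[-|\lambda|]$ and write $f\mapsto\hat f$ for the shift $C\to A^\vee$. Give $C$ the product dual to $\lambda$, defined by (T3). Give $D(A)=A\oplus C$ the symmetric pairing for which $A$ and $C$ are isotropic and $\la f,a\ra=\hat f(a)$. This pairing identifies $D(A)$ with its dual.

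\begin{proposition}\label{prop:double}
If $\lambda\eta=0$, then $D(A)$ has a unique odd BV Frobenius algebra structure with this pairing such that $A$ is a unital BV subalgebra and $C$ is a $\Delta$-stable subalgebra.
\end{proposition}

\begin{proof}
{\it Step~1. The triple.} By~\eqref{eq:coass} the product of $C$ is commutative and associative. Self-adjointness forces $\wh{\Delta f}=\hat f\Delta$, and then $\Delta^2=0$. Invariance forces
\[
af=fa=(1\otimes\hat f)\lambda(a)+x,\qquad\text{where }x\in C,\quad\hat x=\hat f(a\,\cdot\,).
\]
We take these formulas as definitions. They are continuous, being composed of $\mu$, $\lambda$, $\Delta$, their duals and evaluation. They give $\la fa,g\ra=\la fg,a\ra$ and $\la fa,b\ra=\la f,ab\ra$, so the pairing is invariant. Since $\lambda\eta=0$, we have $f\eta=f$. Hence $(D(A),A,C)$ is a triple with coproduct $\lambda$.

{\it Step~2. Associativity.} By invariance, we must show that $\la wx,yz\ra$ does not depend on how the four arguments are divided into two pairs. If all of them lie in the same summand, it is zero. If exactly three do, it is their product paired with the fourth. If two lie in each summand, then~\eqref{eq:Gamma} and $\lambda\mu=\Gamma_1$ give
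\[
\la fa,gb\ra=(\hat f\otimes\hat g)\lambda(ab)=\la fg,ab\ra,
\]
and likewise with $a$ and $b$ exchanged.

{\it Step~3. The 7-term relation.} By Lemma~\ref{lem:T} we must show that $T=0$. With all arguments in one summand, this follows from isotropy. With three, two or one of them in $A$, it follows from $S=0$, $M=0$ or $S'=0$ on $A$, by Lemma~\ref{lem:T}, \eqref{eq:M} and~\eqref{eq:S'} respectively.

{\it Step~4. The coproduct.} Now write $\hat x=\la x,\cdot\,\ra$ on all of $D(A)$. The counit must be $\eps=\hat\eta$. By~\eqref{eq:frob} the coproduct must be the transpose of the product given by $(\hat x\otimes\hat y)\blambda=-\wh{xy}$. This is coassociative by~\eqref{eq:coass}, and setting $x=\eta$ or $y=\eta$ gives the counit identities. Each of the three maps in the Frobenius relation, applied to $z\otimes w$ and followed by $\hat x\otimes\hat y$, gives $-\eps(xyzw)$. Lemma~\ref{lem:adjoint} completes the proof.
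\end{proof}

\end{document}
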